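# Energy-admissible, probabilistically strong weak solutions of the stochastic Euler equations for every $L^2$ datum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess and Lasarzik constructed probabilistically strong solutions of the incompressible Euler equations with additive and transport noise on a bounded domain. Their solutions satisfy the equation up to a measure-valued Reynolds defect. We remove the defect. Under the same assumptions on the domain and the noise, every $L^2$ datum has an adapted, analytically weak solution that satisfies the pathwise energy equality at all times except possibly one. It also has a solution that satisfies the energy inequality between every two times. Both statements are new even without noise, where they settle two questions left open by Demmel and Wiedemann.

## 1. Results

Let $d\ge2$, and let $D\subset\mathbb R^d$ be a bounded $C^2$ domain or the flat torus. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(D)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial D$, and let $V=H\cap H^1$. Let $P$ be the orthogonal projection onto $H$, and let $Q=I-P$.

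Fix $T>0$ and any filtered probability space that satisfies the usual conditions and carries a cylindrical Wiener process $(W^k)$. **Terms in which $k$ is repeated or squared are summed over $k$.** For $\sigma_k,g_k\in H$ put $Z_k=\sigma_k\cdot\nabla$ and $L_k=PZ_k$. We study
$$du+P(u\cdot\nabla u)\,dt=(g_k+L_ku)\circ dW^k,\qquad u(0)=u_0,$$
under the assumptions
$$\|\sigma_k\|_{H^2}^2+\|\sigma_k\|_{L^\infty}^2+\|g_k\|^2<\infty,\qquad (g_k,Z_k\varphi)=0\quad(\varphi\in V).\tag{1.1}$$
For $d\le3$ these are exactly the assumptions on the noise in [GL].

A *weak solution* is an adapted process $u$ with weakly continuous paths in $H$ and $u(0)=u_0$, such that for all $\varphi\in H\cap C^2(\overline D)$
$$d(u,\varphi)=\Big[\int_D u\otimes u:\nabla\varphi+\tfrac12(u,L_k^2\varphi)\Big]dt+\big[(g_k,\varphi)-(u,L_k\varphi)\big]dW^k.\tag{1.2}$$
The basis is prescribed and may be the one generated by $u_0$ and $W$, so these solutions are probabilistically strong. For a process $v$, define the energy predicted by Itô's formula and the energy deficit:
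$$e_v(t)=\|u_0\|^2+2\int_0^t(v,g_k)\,dW^k+t\|g_k\|^2,\qquad \Delta_v=e_v-\|v\|^2 .$$

### Previous results

Gess and Lasarzik [GL, Theorem 4.3, Corollary 4.7] treat $d\le3$, data $u_0\in L^p(\Omega;H)$ with $p>4$, and the filtration generated by $u_0$ and $W$. By vanishing viscosity they obtain adapted processes satisfying an energy inequality and (1.2) with $u\otimes u$ replaced by $u\otimes u+\mathfrak R$. Here $\mathfrak R\ge0$ is an unknown matrix-valued measure.

Stochastic convex integration gives solutions with $\mathfrak R=0$ on the torus. These include dissipative solutions whose data come from the construction [HZZ, PT, CZ], solutions with prescribed Hölder data [LLZ], and solutions with transport noise [HLP]. These works do not give an energy-admissible solution for an arbitrary datum.

Without noise, admissible weak solutions were known for a dense set of data [SW] and for special classes of data [CZZ]. Demmel and Wiedemann [DW] recently obtained them for every datum on the torus, with $\|u(t)\|\le\|u_0\|$ for all $t$ and equality for almost every $t$. They leave open domains with boundary, and the inequality $\|u(t)\|\le\|u(s)\|$ for all $s\le t$ [DW, §1.4].

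### New results

**Theorem 1.** *Assume (1.1), and let $u_0$ be any $\mathcal F_0$-measurable random element of $H$.*

*(a) There are a weak solution $u$ on $[0,T]$ and a stopping time $\tau$, possibly infinite, such that almost surely*
$$\|u(t)\|^2=e_u(t)\quad\text{for every }t\in[0,T]\setminus\{\tau\},$$
*and $\|u(\tau)\|^2\le e_u(\tau)$ if $\tau\le T$. The paths are strongly continuous in $H$ at $0$ and at every $t\neq\tau$.*

*(b) There is a weak solution on $[0,\infty)$ such that almost surely, for all $0\le s\le t$,*
$$\|u(t)\|^2\le\|u(s)\|^2+2\int_s^t(u,g_k)\,dW^k+(t-s)\|g_k\|^2 .$$

Thus the existence theorem of [GL] holds with $\mathfrak R=0$, in every dimension, on every stochastic basis, and without moment assumptions. Taking $\sigma_k=g_k=0$ answers the two questions from [DW] stated above.

If $u_0\in L^p(\Omega;H)$ with $p\ge2$, the Burkholder–Davis–Gundy (BDG) inequality gives $\mathbb E\sup_{t\le T}\|u\|^p<\infty$. Our test functions need not vanish on $\partial D$, so in the setting of [GL] their weak–strong uniqueness theorem applies to our solutions. This also explains the time $\tau$. If a classical solution has no strong $L^2$ limit at its blow-up time, every admissible solution must violate the energy equality at that time.

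We do not claim that our solutions are themselves vanishing-viscosity limits. For additive noise we show that they approximate all such limits. Put $\|v\|_*=\sup_{t\le T}\|v(t)\|_{V^*}$.

**Theorem 2.** *Let $\sigma_k=0$ and $u_0\in L^2(\Omega,\mathcal F_0;H)$. Let $\mathfrak a$ be a bounded symmetric nonnegative form on $V$. For a sequence $\nu\to0$, let $u^\nu\in C_w([0,T];H)\cap L^2(0,T;V)$ and symmetric $M^\nu\in L^\infty(0,T;L^1)$ be progressively measurable, with $u^\nu(0)=u_0$ and $M^\nu\ge u^\nu\otimes u^\nu$. Suppose that*
$$d(u^\nu,\varphi)=\Big[\int_D M^\nu:\nabla\varphi-\nu\mathfrak a(u^\nu,\varphi)\Big]dt+(g_k,\varphi)\,dW^k\qquad(\varphi\in H\cap C^1(\overline D)),$$
$$\int_D\operatorname{tr}M^\nu(t)+2\nu\int_0^t\mathfrak a(u^\nu,u^\nu)\le e_{u^\nu}(t)\quad\text{for a.e. }t.$$
*If $u^\nu\rightharpoonup u$ in $L^2(\Omega\times(0,T);H)$, then there are solutions $u_n$ as in Theorem 1(a), with datum $u_0$, such that $\mathbb E\|u_n-u\|_*\to0$ for a version of $u$.*

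The Navier–Stokes solutions of [GL, Theorem 3.9] satisfy these hypotheses, with $M^\nu$ the second moment of their Young measure.

### Method

We use the generalized energy and the Baire argument of De Lellis and Székelyhidi [DS]. As in [DW], we gain spare energy by restarting at a time of positive deficit and taking a convex combination. The mollification of subsolutions in [DW] fails at a boundary. We replace it with three ingredients:

- A weighted damping makes the linear equation well posed for $H^2$ transport fields, and costs only a small stress.
- A minimax argument produces strongly continuous approximate solutions on a bounded domain.
- Oscillations are propagated by the linear stochastic equation and controlled uniformly in time.

**Conventions.** All processes are progressively measurable. Membership in $C_tH=C([0,T];H)$, $L^2_tH$, etc. is meant almost surely. The symbol $o(1)$ denotes random variables, independent of $t$, that tend to zero in probability. Matrices carry the Frobenius norm. For a symmetric matrix $S$, $\lambda(S)$ is its largest eigenvalue and $\lambda_+=\max(\lambda,0)$. We write $C^\infty_{c,\sigma}=H\cap C_c^\infty(D)$. On bounded subsets of $H$, the $V^*$ norm induces the weak topology.

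We may assume $\mathbb E\|u_0\|^2<\infty$. Indeed, multiplying $\mathbb P$ by the $\mathcal F_0$-measurable density $ce^{-\|u_0\|}$ preserves null sets, the Wiener property and stochastic integrals.

## 2. The linear equation

Fix $p>\max(d,4)$ and let $Y=H\cap W^{1,p}$. By the regularity theory of the Neumann problem, $P$ and $Q$ are bounded on $L^4$, $H^1$ and $W^{1,p}$.

Let $\nabla^s$ be the symmetric gradient. Let $\Pi$ be the $H$-orthogonal projection onto the finite-dimensional space $\{\varphi\in Y:\nabla^s\varphi=0\}$. Korn's inequality gives $\|\varphi-\Pi\varphi\|_Y\le C\|\nabla^s\varphi\|_{L^p}$. By the Hahn–Banach and Bartle–Graves theorems, there is therefore a continuous map $\mathcal R:Y^*\to L^1(D;\mathrm{Sym})$ with
$$\int\mathcal R\ell:\nabla\varphi=\langle\ell,\varphi-\Pi\varphi\rangle,\qquad\|\mathcal R\ell\|_1\le C\|\ell\|_{Y^*}.\tag{2.1}$$

Put $\Sigma_k=\nabla\sigma_k$, so that $\Sigma_kv=v\cdot\nabla\sigma_k$, and put $a=Z_k\sigma_k$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. On the torus, read $D$ for $\mathbb R^d$ in the next two lemmas.

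**Lemma 2.1.** *There is $0\le m\in L^2(\mathbb R^d)$ with $\mathcal Mm\le Cm$ such that $Q$ is bounded on $L^2_m=L^2(D,m\,dx)$ and, almost everywhere in $D$,*
$$m\ge1+|\Sigma_k|^2+|\sigma_k||\nabla^2\sigma_k|,$$
$$\frac{|\sigma_k(x)-\sigma_k(x')|^2}{|x-x'|^2}+\frac{|a(x)-a(x')|}{|x-x'|}\le C\big(m(x)+m(x')\big).$$

*Proof.* By the Gagliardo–Nirenberg inequality, $\sigma=(\sigma_k)\in W^{1,4}(D;\ell^2)$ and $a\in H^1(D)$. Extend both to $\mathbb R^d$ and set
$$m_0=1_D(1+|\sigma_k||\nabla^2\sigma_k|)+(\mathcal M|\nabla\sigma|)^2+\mathcal M|\nabla a|\in L^2 .$$
The pointwise bounds hold for every $m\ge m_0$, by the standard inequality
$$|f(x)-f(x')|\le C|x-x'|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(x')\big).$$

We now use Rubio de Francia's construction [GR]. For $0\le w\in L^2$ and finitely many $f_i\in L^4(D)$, the Marcinkiewicz–Zygmund inequality gives
$$\sum_i\int|Qf_i|^2w\le C\|w\|_2\Big\|\sum_i|f_i|^2\Big\|_2 .$$
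Apply the minimax theorem on the weakly compact set $\{w'\ge0:\|w'\|_2\le C\|w\|_2\}$. It gives one $w'$ in this set with $\int|Qf|^2w\le\int|f|^2w'$ for all $f\in L^4$.

Put $m_{j+1}=m_j'+\mathcal Mm_j$ and $m=\sum_jC_0^{-j}m_j$, with $C_0$ so large that the series converges in $L^2$. Then $\mathcal Mm\le C_0m$ and $\int|Qf|^2m\le C_0\int|f|^2m$. Finally, $L^4$ is dense in $L^2_m$. ∎

Write $\|\cdot\|_m$ for the norm of $L^2_m$, and let $H_m=H\cap L^2_m$. Define the damping $A:H_m\to H_m^*$ by
$$\langle Av,\varphi\rangle=\int_D m\,(v-\Pi v)\cdot(\varphi-\Pi\varphi).$$
Then $\|v\|_m^2\simeq\|v\|^2+\langle Av,v\rangle$ and $\langle Av,\Pi\varphi\rangle=0$. Since $m\in L^2$ and $Y$ embeds compactly in $L^\infty$, the same formula defines a *compact* operator $A:H\to Y^*$.

The next lemma is a weighted, second-order version of the commutator lemma of DiPerna and Lions [DL].

**Lemma 2.2.** *Let $b\in C^\infty_{c,\sigma}$. Let $y\in L^2_tL^2_m$ be weakly continuous in $L^2(D;\mathbb R^n)$, let $\beta\in L^2_t\ell^2(L^2)$, and let $q\in L^1_tL^2+L^2_t(L^2_m)^*$. Suppose that for all $\psi\in C^\infty(\overline D)$*
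$$\begin{aligned}d(y,\psi)={}&\big[\tfrac12(y,Z_k^2\psi)+(y,b\cdot\nabla\psi)-(\beta_k,Z_k\psi)+\langle q,\psi\rangle\big]dt\\&+\big[(\beta_k,\psi)-(y,Z_k\psi)\big]dW^k .\end{aligned}\tag{2.2}$$
*Then $y\in C_tL^2$ and*
$$d\|y\|^2=\big(2\langle q,y\rangle+\|\beta_k\|^2\big)dt+2(\beta_k,y)\,dW^k.$$

*Proof.* Let $\phi_\varepsilon$ be an even mollifier and $\Gamma(x,x')=(\phi_\varepsilon*\phi_\varepsilon)(x-x')$. Let $G$, $G'_k$, $G''$ be the integral operators on $D$ whose kernels are, respectively, $\Gamma$ and
$$(Z_k^x+Z_k^{x'})\Gamma=(\sigma_k(x)-\sigma_k(x'))\cdot\nabla_x\Gamma,$$
$$(Z_k^x+Z_k^{x'})^2\Gamma=(\sigma_k(x)-\sigma_k(x'))^{\otimes2}:\nabla_x^2\Gamma+(a(x)-a(x'))\cdot\nabla_x\Gamma .$$
Define $G'_b$ like $G'_k$, with $b$ in place of $\sigma_k$. Extend $y$ by zero. Itô's formula in $L^2(\mathbb R^d)$ gives
$$\begin{aligned}d\|\phi_\varepsilon*y\|_2^2={}&\big[2\langle q,Gy\rangle+(\beta_k,G\beta_k)+\tfrac12(y,G''y)+(y,G'_by)-2(\beta_k,G'_ky)\big]dt\\&+\big[2(\beta_k,Gy)-(y,G'_ky)\big]dW^k .\end{aligned}$$

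Averaging over balls of radius $2\varepsilon$ is uniformly bounded on $L^2_m$, by Jensen's inequality and $\mathcal Mm\le Cm$. Hence Lemma 2.1 gives, uniformly in $\varepsilon$,
$$\|Gy\|_m^2+\|G'_ky\|^2+\|G_b'y\|^2+|(y,G''y)|\le C\|y\|_m^2 .$$
For $y\in C_c^\infty(D)$, integration by parts shows that, as $\varepsilon\to0$,
$$G'_ky=Z_kGy-GZ_ky\to0\ \text{ in }\ell^2(L^2),\qquad (y,G''y)=2(Z_k^2y,Gy)+2(Z_ky,GZ_ky)\to0.$$
Likewise $G_b'y\to0$ in $L^2$ and $Gy\to y$ in $L^2_m$. By density these limits hold for all $y\in L^2_m$.

By dominated convergence, the integrated right side converges uniformly in $t$, in probability. The left side converges for every $t$. This proves the formula. Continuity of the norm and weak continuity give strong continuity. ∎

Let $\mathcal T=\{\varphi\in Y:\|L_k\varphi\|_{H^1}^2<\infty\}$. This space is separable in its natural norm and contains $H\cap C^2(\overline D)$. We say that $v$ *has drift* $f$ if, for all $\varphi\in\mathcal T$,
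$$d(v,\varphi)=\big[\tfrac12(v,L_k^2\varphi)+\langle f,\varphi\rangle\big]dt+\big[(g_k,\varphi)-(v,L_k\varphi)\big]dW^k .\tag{2.3}$$
The *homogeneous* equation is (2.3) with $g=0$. For $b\in C^\infty_{c,\sigma}$ put $L_b=P(b\cdot\nabla):H\to V^*$.

**Lemma 2.3.** *Let $\delta>0$, and let $K$ be $L_b$ or a bounded skew-adjoint operator on $H$. Let $F\in L^1_tH$ or $F\in L^2_tH_m^*$. For each $\mathcal F_0$-measurable datum in $H$ there is a unique $v\in L^2_tH_m$, weakly continuous in $H$, with drift $F-Kv-\delta Av$. It lies in $C_tH$, and*
$$d\|v\|^2+2\delta\langle Av,v\rangle dt=\big(2\langle F,v\rangle+\|g_k\|^2\big)dt+2(v,g_k)dW^k .\tag{2.4}$$

*Proof.* We first prove (2.4) for any such solution. For $\psi\in H^1\cap L^4$,
$$PZ_kQ\psi=-P\Sigma_k^\top Q\psi,\qquad QZ_kP\psi=Q\Sigma_kP\psi .$$
The first identity follows from $Z_k\nabla\pi=\nabla(Z_k\pi)-\Sigma_k^\top\nabla\pi$, and the second is its adjoint. Hence $L_kP\psi=P\Lambda_k\psi$, where $\Lambda_k=Z_k+\Sigma_k^\top Q$.

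For $\psi\in C^\infty(\overline D)$ we have $(\Lambda_k\psi)\in\ell^2(H^1\cap L^4)$. So $P\psi\in\mathcal T$ and $L_k^2P\psi=P\Lambda_k^2\psi$. The two identities also give
$$\Lambda_k^2=Z_k^2+2\Sigma_k^\top QZ_k+\mathcal C,$$
$$\mathcal C=(Z_k\Sigma_k^\top)Q+\Sigma_k^\top(Q-P)\Sigma_k^\top Q-\Sigma_k^\top Q\Sigma_kP,$$
where $(Z_k\Sigma_k^\top)$ is a multiplication operator.

Test (2.3) with $P\psi$. By (1.1), $(g_k,Z_k\psi)=-(g_k,\Sigma_k^\top Q\psi)$. For $K=L_b$ we obtain (2.2) with
$$\beta_k=g_k-Q\Sigma_kv,$$
$$\langle q,\psi\rangle=\tfrac12(v,\mathcal C\psi)-(g_k,\Sigma_k^\top Q\psi)+\langle F-\delta Av,P\psi\rangle+(v,(\nabla b)^\top Q\psi).\tag{2.5}$$
For bounded $K$, take $b=0$ and add $-(Kv,\psi)$.

By Lemma 2.1, $|(v,\mathcal C\psi)|\le C\|v\|_m\|\psi\|_m$, and $\beta,q$ lie in the spaces required by Lemma 2.2. Since $Qv=0$,
$$(v,\mathcal Cv)=-\|Q\Sigma_kv\|^2,\qquad\|\beta_k\|^2=\|g_k\|^2+\|Q\Sigma_kv\|^2.$$
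Lemma 2.2 now gives continuity and (2.4). Applied to differences, (2.4) gives uniqueness, also up to stopping times.

For existence, localization reduces us to a bounded datum and to $F$ with bounded norm. Use Galerkin spaces with dense union in $\mathcal T$, writing $(v,L_k^2\varphi)=-(L_kv,L_k\varphi)$. By (1.1), the approximations satisfy (2.4) with "$\le$". By BDG and Gronwall's lemma, $\mathbb E\sup_t\|v\|^2+\mathbb E\int\|v\|_m^2$ is bounded along them. The equation is linear, so a weak limit solves it and has a weakly continuous version. ∎

By shifting the filtration, Lemma 2.3 may be started at any bounded stopping time. For the homogeneous equation with $\delta=1$ and zero datum, (2.4) and Gronwall's lemma give the pathwise bound
$$\|v(t)\|\le C\|F\|_{L^2(0,t;H_m^*)} .\tag{2.6}$$

## 3. Approximate solutions

A *trajectory* is a pair $(v,M)$ with $v\in C_tH$, $v(0)=u_0$ and $M\in L^\infty_tL^1(D;\mathrm{Sym})$, such that $v$ has a drift $f\in L^2_tH_m^*$ satisfying
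$$\langle f,\varphi\rangle=\int M:\nabla\varphi\qquad(\varphi\in H\cap C^1(\overline D)).\tag{3.1}$$
We call $M$ the *flux*. A *perturbation* is defined in the same way, with the homogeneous equation and zero datum. Trajectories form an affine space over the perturbations.

Following [DS], set
$$\mathcal E(v,M)=\int_D\big(\operatorname{tr}M+d\,\lambda(v\otimes v-M)\big).$$
This functional is convex in $(v,M)$, and Lipschitz as a function of $(v\otimes v,M)\in L^1\times L^1$. With $^\circ$ denoting the trace-free part,
$$\mathcal E(v,M)-\|v\|^2=d\int\lambda\big((v\otimes v-M)^\circ\big)\simeq\|(v\otimes v-M)^\circ\|_1 .\tag{3.2}$$
The *gap* and the *excess* of a trajectory are
$$\gamma=e_v-\mathcal E(v,M),\qquad \operatorname{ex}(v,M)=\operatorname*{ess\,sup}_t\,\max(-\gamma,0).$$
The excess is convex. Since $\gamma\le\Delta_v$ and $\Delta_v$ is continuous, $\Delta_v(t)\ge-\operatorname{ex}(v,M)$ for every $t$.

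We will use two elementary facts. First, BDG and localization give, for any random variable $\xi\ge0$,
$$\Delta_v\ge-\xi\text{ on }[0,T]\quad\Longrightarrow\quad\mathbb E\sup_t\|v\|^2\le C(1+\mathbb E\xi).\tag{3.3}$$
The same holds up to a stopping time. Second, $v\mapsto((v,g_k))_k$ is compact from $H$ to $\ell^2$. So if $\sup_t\|v_n-v_n'\|$ is bounded in probability, then
$$\|v_n-v'_n\|_*=o(1)\quad\Longrightarrow\quad\sup_t|e_{v_n}-e_{v_n'}|=o(1).\tag{3.4}$$

**Lemma 3.1 (correction).** *Suppose $(v,M)$ satisfies the definition of a trajectory, or of a perturbation, except for an extra term $\langle\ell,\varphi\rangle$ on the right of (3.1), with $\ell\in L^\infty_tY^*$. Then there are $r,N$ such that $(v+r,M+N)$ is a trajectory, respectively a perturbation, and*
$$\|r(t)\|+\|N(t)\|_1\le C\sup_{s\le t}\|\ell(s)\|_{Y^*}.$$

*Proof.* Let $F\in H$ represent $\varphi\mapsto-\langle\ell,\Pi\varphi\rangle$. Let $r$ solve the homogeneous equation with $r(0)=0$ and drift $F-Ar$. Put $N=\mathcal R(\ell-Ar)$, and use (2.1) and (2.6). ∎

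Write $x^h(t)=h^{-1}\int_{t-h}^tx(s)\,ds$. For $t\ge\eta>0$, write $\underline\gamma(t)=\operatorname{ess\,inf}_{[t-\eta,t]}\gamma$.

**Lemma 3.2 (continuous flux).** *Let $(v,M)$ be a trajectory and $\eta>0$. There is a sequence of trajectories $(\bar v,\bar M)$ with $\bar M\in C_tL^1$ such that*
$$\sup_t\|\bar v-v\|=o(1),\qquad\bar\gamma\ge\underline\gamma-o(1)\ \text{ on }[\eta,T],$$
$$\sup_t\mathcal E(\bar v,\bar M)\le C\operatorname*{ess\,sup}_t\mathcal E(v,M)+o(1).$$

*Proof.* Extend $f$ and $M$ by zero to $t<0$. Let $r$ solve the homogeneous equation with $r(0)=0$ and drift $f^h-f-Ar$. By (2.6), $r\to0$ in $C_tH$ as $h\to0$. Take $\bar v=v+r$ and $\bar M=M^h+\mathcal R(-Ar)$. The bound on $\bar\gamma$ follows from convexity of $\mathcal E$ and uniform continuity of $v$ and $e_v$. The last bound follows from (3.2). ∎

The next lemma gives an approximate Euler flux whose force is controlled by the energy it dissipates.

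**Lemma 3.3.** *Let $0<\varepsilon\le1$ and $\kappa(v)=\varepsilon/(2+2\|v\|)$. For every $v\in H$ there is $M\in C_c^\infty(D;\mathrm{Sym})$ such that $F_M=-P\operatorname{div}M$ satisfies*
$$\|M-v\otimes v\|_1<\varepsilon,\qquad(F_M,v)+\kappa(v)\|F_M\|<\varepsilon .\tag{3.5}$$

*Proof.* Let $\mathcal U$ be the convex set of $M\in C_c^\infty(D;\mathrm{Sym})$ satisfying the first inequality. Let $B$ be the closed ball in $H$ with centre $v$ and radius $\kappa=\kappa(v)$. It is weakly compact, so the minimax theorem gives
$$\inf_{M\in\mathcal U}\big[(F_M,v)+\kappa\|F_M\|\big]=\sup_{\varphi\in B}\,\inf_{M\in\mathcal U}(F_M,\varphi).$$

Fix $\varphi\in B$ for which the inner infimum is finite. The linear functional $M\mapsto(F_M,\varphi)$ is then bounded below on a nonempty open subset of $(C_c^\infty,\|\cdot\|_1)$. Hence $\nabla^s\varphi\in L^\infty$, and Korn's inequality gives $\varphi\in Y$. In particular $\int\varphi\otimes\varphi:\nabla\varphi=0$. The inner infimum therefore equals
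$$\int(v\otimes v-\varphi\otimes\varphi):\nabla^s\varphi-\varepsilon\|\nabla^s\varphi\|_\infty\le\big(\kappa(2\|v\|+\kappa)-\varepsilon\big)\|\nabla^s\varphi\|_\infty\le0 .\qquad∎$$

**Lemma 3.4 (restart).** *Let $s\le T$ be a stopping time. Let $(v,M)$ be a trajectory on $[0,s]$ with $\mathbb E\sup_{t\le s}\max(-\Delta_v,0)\le1$; for $s=0$ this is just the datum. For $0<\varepsilon\le1$ it extends to a trajectory on $[0,T]$ with*
$$\gamma\ge\Delta_v(s)-\xi\ \text{ on }(s,T],\qquad\xi\ge0,\quad\mathbb E\xi\le C\varepsilon .$$

*Proof.* For fixed $M$, the conditions (3.5) are open in $v$. So $H$ is covered by countably many open balls $B(x_i,r_i)$, with fields $M_i$ such that (3.5) holds on $\overline B(x_i,2r_i)$.

Put $s_0=s$. At time $s_j$, let $i_j$ be the least $i$ with $v(s_j)\in B(x_i,r_i)$. Continue $v$ by Lemma 2.3 with drift $F-\varepsilon Av$, where $F=F_{M_{i_j}}$. Let $s_{j+1}$ be the exit time from $B(x_{i_j},2r_{i_j})$, capped at $T$. On $[s,s_\infty)$, where $s_\infty=\lim s_j$, (2.4) and (3.5) give
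$$\Delta_v(t)\ge\Delta_v(s)-2\varepsilon T+2\int_s^t\kappa(v)\|F\|.\tag{3.6}$$
By (3.3), $\mathbb E\sup_{t<s_\infty}\|v\|^2\le C$. Hence $e_v$ is almost surely bounded, and (3.6) shows that $\int_s^{s_\infty}\|F\|<\infty$. Lemma 2.3 with the force $F1_{[s,s_\infty)}$, together with uniqueness, shows that $v$ has a strong limit at $s_\infty$.

This limit lies in some $B(x_i,r_i)$, so $i_j\le i$ for large $j$. If all $s_j$ were less than $T$, then $\|v(s_{j+1})-v(s_j)\|\ge\min_{l\le i}r_l$ for large $j$. This contradicts convergence. So $T$ is reached in finitely many steps, and the drift lies in $L^2_tH_m^*$.

Take the flux $M_{i_j}+\mathcal R(-\varepsilon Av)$. Its $L^1$ distance from $v\otimes v$ is at most $C\varepsilon(1+\|v\|)$. Now (3.2) and (3.6) give the claim, with $\xi=C\varepsilon(1+\sup_t\|v\|)$. ∎

## 4. Oscillations

We begin with the usual localized plane waves, as in [DS, DW].

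**Lemma 4.1.** *Let $R_0\in C^\infty(\overline D;\mathrm{Sym})$ be positive definite. There are $y^n\in C^\infty_{c,\sigma}$ with*
$$y^n\rightharpoonup0,\qquad y^n\otimes y^n\le R_0,\qquad\|y^n\|^2\ge\frac1{5d}\int\operatorname{tr}R_0 .$$

*Proof.* Choose finitely many small disjoint closed cubes in $D$, and smooth cutoffs $0\le\zeta\le1$ supported in them, with $\sum\int\zeta^2\operatorname{tr}R_0\ge\frac9{10}\int\operatorname{tr}R_0$. For each cube, let $\xi$ be a top eigenvector of $R_0$ at the centre, with $|\xi|^2=\frac34\lambda(R_0)$ there. If the cubes are small enough, then $\xi\otimes\xi<R_0$ and $|\xi|^2\ge\frac1{2d}\operatorname{tr}R_0$ on the whole cube.

Take a unit vector $\omega\perp\xi$. The field
$$n^{-1}\big(\xi\,\omega\cdot\nabla-\omega\,\xi\cdot\nabla\big)\big(\zeta\sin(n\omega\cdot x)\big)=\xi\zeta\cos(n\omega\cdot x)+O(1/n)$$
is divergence-free. Sum over the cubes and take $n$ large. ∎

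**Lemma 4.2.** *Fix $R_0$ as above and $b\in C^\infty_{c,\sigma}$. For $y_0\in C^\infty_{c,\sigma}$, let $z=z[y_0]$ solve the homogeneous equation with datum $y_0$ and drift $-L_bz-Az$.*

*(i) If $y_0\otimes y_0\le R_0$ and $h\le1$, then*
$$\Theta=\sup_{t\le2h}\Big(\|y_0\|^2-\|z\|^2+\int\lambda_+(z\otimes z-R_0)\Big)$$
*satisfies $\mathbb E\Theta^8\le Ch^2$. The constant depends on $b$ and $R_0$ but not on $y_0$.*

*(ii) If $y_0^n\rightharpoonup0$, then $\|z[y_0^n]\|_*=o(1)$.*

*(iii) There are solutions $z_n\in C_tH$ of the homogeneous equation, with datum $y_0$ and drifts $f_n\in L^2_tH_m^*$, such that in probability $z_n\to z$ in $C_tH$ and $f_n\to-L_bz-Az$ in $C_tY^*$.*

*Proof.* By (2.4), pathwise,
$$\|z(t)\|^2+2\int_0^t\langle Az,z\rangle=\|y_0\|^2 .\tag{4.1}$$

(i) We compare $z$ with a field transported without pressure. For $\nu>0$, the scalar equation
$$d(y,\psi)=-\big[\nu(\nabla y,\nabla\psi)+\tfrac12(Z_ky,Z_k\psi)+(b\cdot\nabla y,\psi)\big]dt+(Z_ky,\psi)dW^k,\quad\psi\in H^1,$$
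is coercive, and hence well posed in the variational sense [LR]. For smooth convex $\Psi$ with bounded second derivative, Itô's formula [K, Theorem 3.1] gives
$$d\int\Psi(y)=-\nu\int\Psi''(y)|\nabla y|^2\,dt.$$
So the equation preserves nonnegativity. It is also linear and preserves constants.

Solve it componentwise with data $y_0$ and $R_0$, and call the solutions $y$ and $S$. They are bounded in terms of $R_0$. The inequality $y\otimes y\le S$ is equivalent to the linear inequalities $2\xi\cdot y\le1+\xi\cdot S\xi$ for $\xi\in\mathbb R^d$, so it is preserved. Taking weak-* limits as $\nu\to0$, we obtain bounded solutions $y,S$ of (2.2) with $\beta=q=0$ and $y\otimes y\le S$.

By Lemma 2.2, $\|y\|$ and $\|S\|$ are constant in time. Therefore
$$\|S-R_0\|^2=-2(S-R_0,R_0),\qquad\|z-y\|^2\le2\|y_0\|^2-2(z,y).$$
The process $(S,R_0)$ has bounded drift and diffusion coefficients. Polarizing Lemma 2.2, with $\beta,q$ from (2.5), gives
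$$d(z,y)=\langle q,y\rangle\,dt-(z,\Sigma_k^\top Qy)\,dW^k .$$
Here $|(z,\Sigma_k^\top Qy)|^2\le\|z\|^2\|Qy\|_m^2\le C$. Also $|\langle q,y\rangle|\le C\|z\|_m$, and $\int_0^{2h}\|z\|_m\le C\sqrt h$ by (4.1). BDG now gives
$$\mathbb E\sup_{t\le2h}\big(\|z-y\|^2+\|S-R_0\|^2\big)^4\le Ch^2 .$$
Since $\Theta\le C\sup_{t\le2h}(\|z-y\|+\|S-R_0\|)$, this proves (i).

(ii) Apply (4.1) to all finite rational combinations of the $y_0^n$. Outside one null set, and for every $t$, the map $y_0^n\mapsto z[y_0^n](t)$ then extends to a linear contraction on the closed span. Hence $z[y_0^n](t)\rightharpoonup0$. Dominated convergence in (2.3) shows that $(z[y^n_0],\varphi)\to0$ uniformly in $t$, in probability, for each $\varphi\in\mathcal T$. With the bound (4.1), this proves (ii).

(iii) Take a basis that is orthonormal in $H$ and orthogonal in $V$. Let $E_n$ project onto its first $n$ elements, and put $K_n=E_nL_bE_n$. Let $z_n$ have drift $f_n=-K_nz_n-Az_n$. It also satisfies (4.1).

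Since $K_n\varphi\to L_b\varphi$ in $H$ for $\varphi\in V$, uniqueness shows that $z_n\rightharpoonup z$ in $L^2(\Omega\times(0,T+1);H_m)$. By (4.1), the squared Hilbert norm
$$\mathbb E\int_0^{T+1}\big(\|z\|^2+2(T+1-t)\langle Az,z\rangle\big)dt$$
takes the same value at $z_n$ and at $z$. So $z_n\to z$ strongly in $L^2(\Omega\times(0,T);H_m)$.

Now (4.1) and (2.3) show that $\|z_n\|$ and $(z_n,\varphi)$ converge uniformly in $t$, in probability. The paths of $z$ are compact in $H$, so $z_n\to z$ in $C_tH$. Finally, the operators $K_n:H\to V^*$ are uniformly bounded and converge strongly to $L_b$. This gives the convergence of $f_n$. ∎

**Lemma 4.3.** *Let $v\in C_tH$ and $0\le R\in C_tL^1(D;\mathrm{Sym})$ be adapted, and let $\eta,\varepsilon>0$. There is a perturbation $(w,N)$ such that, with probability at least $1-\varepsilon$,*
$$\|w\|_{V^*}+\|N-v\otimes w-w\otimes v\|_1+\int\lambda_+(w\otimes w-R)\le\varepsilon\quad\text{on }[0,T],$$
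$$\|w\|^2\ge\frac1{10d}\int\operatorname{tr}R-\varepsilon\quad\text{on }[\eta,T].$$

*Proof.* Outside an event of probability $\varepsilon/2$, the path of $(v,R)$ lies in a fixed compact subset of $C_tH\times C_tL^1$. Let $\alpha>0$ be small in terms of this set and $\varepsilon$. Choose finite $\alpha$-nets for the values of these paths, consisting of fields in $C^\infty_{c,\sigma}$ and of smooth positive definite matrix fields.

Let $t_j=jh$ with $h<\eta$. Let $b_j$ and $R_j$ be the net points nearest to $v(t_j)$ and $R(t_j)$. For small $h$, on the good event,
$$\|v-b_j\|+\|R-R_j\|_1\le3\alpha\quad\text{on }[t_j,t_{j+2}]\cap[0,T].$$
Let $z_j$ be the process of Lemma 4.2 for $b_j$, started at time $t_j$ from the $n_j$-th field that Lemma 4.1 associates with $R_j$. These data are $\mathcal F_{t_j}$-measurable and take finitely many values. Hence Lemma 4.2(i) gives $\mathbb E\max_j\Theta_j^8\le Ch$, whatever the indices $n_j$. Fix $h$ so that $\mathbb P(\max_j\Theta_j>\alpha)<\varepsilon/4$.

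Let $\chi_j$ be the hat function of height one on $[t_j,t_{j+2}]$. Then $\sum\chi_j\le1$ everywhere, and $\sum\chi_j^2\ge\frac12$ on $[h,T]$. Put
$$w_0=\sum_j\chi_jz_j,\qquad N_0=\sum_j\chi_j(z_j\otimes b_j+b_j\otimes z_j).$$
Jensen's inequality gives $w_0\otimes w_0\le\sum\chi_jz_j\otimes z_j$, and (4.1) gives $\|z_j\|^2\le\int\operatorname{tr}R_j$. Thus, outside the two exceptional events,
$$\|N_0-v\otimes w_0-w_0\otimes v\|_1+\int\lambda_+(w_0\otimes w_0-R)\le C\alpha,$$
$$\|w_0\|^2\ge\frac1{10d}\int\operatorname{tr}R-C\alpha-\max_j\sup_t|(z_{j-1},z_j)|\quad\text{on }[h,T].$$
Here $C$ depends only on $d$ and the compact set.

The process $w_0$ solves the homogeneous equation. Its drift is $\varphi\mapsto\int N_0:\nabla\varphi+\langle\ell,\varphi\rangle$, where
$$\ell=\sum_j\Big(\chi_j'z_j+\chi_j\big(P(z_j\cdot\nabla b_j)-Az_j\big)\Big).$$
Each summand is the image of $z_j$ under a compact operator $H\to Y^*$. Choose $n_0,n_1,\dots$ successively large. By Lemma 4.2(ii) and compactness of the paths of $z_{j-1}$, this makes $\|w_0\|_*$, $\sup_t\|\ell\|_{Y^*}$ and all $\sup_t|(z_{j-1},z_j)|$ as small in probability as we wish.

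Finally, replace each $z_j$ in $w_0$ by a close approximation from Lemma 4.2(iii), keeping $N_0$ fixed. The drift then lies in $L^2_tH_m^*$, and $\ell$ remains small. Lemma 3.1 gives $(w,N)$. ∎

**Proposition 4.4.** *Let $(v,M)$ be a trajectory, $\eta>0$ and $c=1/(20d)$. There is a sequence of trajectories $(\tilde v,\tilde M)$ such that*
$$\|\tilde v-v\|_*=o(1),\qquad\sup_t\|\tilde v\|^2\le C\big(\sup_te_v+\operatorname{ex}(v,M)\big)+o(1),$$
*and, on $[\eta,T]$,*
$$\tilde\gamma\ge\min(\underline\gamma,\underline\gamma/2)-o(1),\qquad\Delta_{\tilde v}\le(1-c)\Delta_v+o(1).$$

*Proof.* Fix one trajectory $(\bar v,\bar M)$ from Lemma 3.2, and put
$$\pi=\lambda(\bar v\otimes\bar v-\bar M)+\frac{\bar\gamma_+}{2d|D|},\qquad R=\bar M+\pi I-\bar v\otimes\bar v\ge0 .$$
Then $R\in C_tL^1$ and
$$\int\operatorname{tr}R=\mathcal E(\bar v,\bar M)-\|\bar v\|^2+\tfrac12\bar\gamma_+\ge\tfrac12\Delta_{\bar v}.$$

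Apply Lemma 4.3 with $\varepsilon\to0$, and set $(\tilde v,\tilde M)=(\bar v+w,\bar M+N)$. We have $\|w\|^2\le\int\operatorname{tr}R+o(1)$, which gives the bound on $\|\tilde v\|$. The paths of $\bar v$ are compact, so $(\bar v,w)\to0$ uniformly in $t$, in probability. The same holds for $e_{\tilde v}-e_{\bar v}$, by (3.4). Since
$$\tilde v\otimes\tilde v-\tilde M=\pi I+(w\otimes w-R)-(N-\bar v\otimes w-w\otimes\bar v),$$
we get
$$\mathcal E(\tilde v,\tilde M)\le\mathcal E(\bar v,\bar M)+\tfrac12\bar\gamma_++o(1).$$
On $[\eta,T]$ we also get
$$\Delta_{\tilde v}\le\Delta_{\bar v}-\|w\|^2+o(1)\le(1-c)\Delta_{\bar v}+o(1).$$
A diagonal choice along the sequence of Lemma 3.2 completes the proof. ∎

## 5. Proof of Theorem 1

Call a sequence of trajectories *approximating* if $\mathbb E\operatorname{ex}(v_n,M_n)\to0$. Approximating sequences exist, by Lemma 3.4 with $s=0$. By (3.3), after discarding finitely many terms they satisfy $\mathbb E\sup_t\|v_n\|^2\le C$.

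Let $\mathbb B$ be the Banach space of adapted continuous $V^*$-valued processes, with norm $\mathbb E\|\cdot\|_*$. Let $X\subset\mathbb B$ be the set of limits of the velocities of approximating sequences.

**Lemma 5.1.** *Every approximating sequence has convex combinations of its tails that converge in $\mathbb B$. These combinations are again approximating.*

*Proof.* The second claim is convexity of the excess. By Mazur's lemma we may assume that $v_n$ converges strongly in $L^2(\Omega\times(0,T);H)$.

Fix $\varphi\in C^\infty_{c,\sigma}$. The martingale part of $(v_n,\varphi)$ converges in $L^2(\Omega;C[0,T])$. Since $\nabla\varphi$ is trace-free, (3.2) shows that the remaining part is Lipschitz in time, with a constant bounded in $L^1(\Omega)$. The inequality
$$\sup|x|\le h\operatorname{Lip}(x)+h^{-1}\|x\|_{L^1(0,T)}\qquad(0<h\le T)$$
then shows that $(v_n,\varphi)$ is Cauchy in $L^1(\Omega;C[0,T])$. With the bound in $H$ and the compactness of $H\subset V^*$, this gives convergence in $\mathbb B$. ∎

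Thus $X$ is nonempty. It is convex, and a diagonal argument shows that it is closed. By lower semicontinuity and (3.4), each $u\in X$ is weakly continuous in $H$ and satisfies
$$\mathbb E\sup_t\|u\|^2\le C,\qquad0\le\Delta_u\le e_u\ \text{ on }[0,T].$$
The martingale parts of the $e_u$ are bounded in $L^2(\Omega;C[0,T])$. Hence the variables $\sup_te_u$, $u\in X$, are uniformly integrable.

**Lemma 5.2.** *If $u\in X$ and $\Delta_u=0$ for almost every $(\omega,t)$, then $u$ is a weak solution.*

*Proof.* Let $(v_n,M_n)$ be an approximating sequence for $u$. Since $\mathbb Ee_{v_n}(t)=\mathbb Ee_u(t)$,
$$\mathbb E\int_0^T\|v_n\|^2\le\mathbb E\int_0^T\mathcal E(v_n,M_n)\le\mathbb E\int_0^T\|u\|^2+T\,\mathbb E\operatorname{ex}(v_n,M_n).$$
Also $v_n\rightharpoonup u$ in $L^2(\Omega\times(0,T);H)$, so the convergence is strong. By (3.2), $M_n^\circ\to(u\otimes u)^\circ$ in $L^1(\Omega\times(0,T)\times D)$. Passing to the limit in (2.3) and (3.1) gives (1.2). ∎

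For $\bar u\in X$ and $\alpha>0$, consider the stopping time
$$\rho=\inf\{t\le T:\Delta_{\bar u}(t)\ge\alpha\},\qquad\inf\emptyset=\infty .\tag{5.1}$$
Since $\Delta_{\bar u}$ is upper semicontinuous in $t$, we have $\Delta_{\bar u}(\rho)\ge\alpha$ when $\rho\le T$.

**Proposition 5.3.** *Let $\rho$ be as in (5.1), let $\eta>0$, and let $J=[\rho+2\eta,T]$. Put $\Phi(u)=\mathbb E\sup_J\Delta_u$, with $\sup\emptyset=0$. Then $\{\Phi=0\}$ is a dense $G_\delta$ subset of $X$.*

*Proof.* Suppose that $\|v_n-u\|_*=o(1)$ and $\sup_t|e_{v_n}-e_u|=o(1)$. Compactness of $J$ and weak lower semicontinuity of the norm give
$$\sup_J\Delta_{v_n}\le\sup_J\Delta_u+o(1).\tag{5.2}$$
By uniform integrability, $\Phi$ is therefore finite and upper semicontinuous on $X$. By Baire's theorem it suffices to prove that $\inf_O\Phi=0$ for every nonempty open set $O\subset X$.

*Step 1: creating a gap.* Take an approximating sequence $\bar v_n\to\bar u$. By Mazur's lemma we may assume that $\bar v_n(\rho\wedge T)\to\bar u(\rho\wedge T)$ strongly in $L^2(\Omega;H)$. Restart at $\rho\wedge T$ by Lemma 3.4, with $\varepsilon=1/n$. The result is an approximating sequence whose gaps are at least $\alpha-\xi_n$ on $(\rho,T]$, where $\mathbb E|\xi_n|\to0$. Convex combinations preserve this property. So by Lemma 5.1 we may assume that the sequence converges to some $U\in X$.

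Fix $u\in O$ and $\delta>0$. For small $\mu>0$, the point $u'=(1-\mu)u+\mu U$ lies in $O$ and satisfies $\Phi(u')\le\Phi(u)+\delta$. Put $\theta=\mu\alpha/2$. By convexity, $u'$ has an approximating sequence $(v_n,M_n)$ with
$$\gamma_n\ge2\theta-o(1)\quad\text{a.e. on }(\rho,T].$$

*Step 2: adding oscillations.* Apply Proposition 4.4 to each $v_j$ and choose diagonally. We obtain trajectories $(\tilde v_j,\tilde M_j)$ with $\|\tilde v_j-u'\|_*=o(1)$ and with $\sup_t\|\tilde v_j\|$ bounded in probability. Using (5.2), they satisfy
$$\tilde\gamma_j\ge\theta-o(1)\ \text{ on }[\rho+\eta,T],\qquad\sup_J\Delta_{\tilde v_j}\le(1-c)\sup_J\Delta_{u'}+o(1).\tag{5.3}$$

*Step 3: gluing.* Let $\chi(t)=\min\{1,(t-\rho-\eta)_+/\eta\}$. This process is adapted and Lipschitz. For $n\ge j$, consider the pair
$$(1-\chi)(v_n,M_n)+\chi(\tilde v_j,\tilde M_j).$$
It satisfies (3.1) with the extra term $\ell=\chi'(\tilde v_j-v_n)$. Lemma 3.1 corrects it to a trajectory $\hat v_{n,j}$ that agrees with $(v_n,M_n)$ before $\rho+\eta$.

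From now on, limits are taken as $j\to\infty$, uniformly in $n\ge j$. The corrections to the velocity and the flux are $o(1)$ in $H$ and in $L^1$. By (3.4), the processes $e_{\hat v_{n,j}}$, $e_{v_n}$ and $e_{\tilde v_j}$ all converge to $e_{u'}$. Convexity of $\mathcal E$ gives
$$\hat\gamma_{n,j}\ge\theta-o(1)\quad\text{a.e. on }[\rho+\eta,T].$$
Consequently the stopping time
$$s=T\wedge\inf\Big\{t\ge\rho+\eta:\int_{\rho+\eta}^t\max(-\hat\gamma_{n,j},0)>0\Big\}$$
satisfies $\mathbb P(s<T)\to0$. Almost everywhere on $[0,s]$, the gap is at least $-\operatorname{ex}(v_n,M_n)$.

Restart at $s$ with $\varepsilon=1/n$, and call the result $v_{n,j}$. Its expected excess is at most $\mathbb E\operatorname{ex}(v_n,M_n)+C/n$. Thus, *for each fixed $j$*, the sequence $(v_{n,j})_n$ is approximating. Let $u_j\in X$ be a limit given by Lemma 5.1.

*Step 4: conclusion.* By construction,
$$\|v_{n,j}-u'\|_*+\sup_J\|v_{n,j}-\tilde v_j\|=o(1).$$
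The second-moment bound (3.3) then gives
$$\sup_{n\ge j}\mathbb E\Big[\|v_{n,j}-u'\|_*+\sup_J\|v_{n,j}-v_{j,j}\|\Big]\to0 .$$
By convexity and Fatou's lemma, the same holds with $u_j$ in place of $v_{n,j}$. So $u_j\to u'$ in $X$, and $\sup_J\|u_j-\tilde v_j\|=o(1)$. By (3.4), (5.3) and uniform integrability,
$$\inf_O\Phi\le\limsup_j\Phi(u_j)\le(1-c)\Phi(u')\le(1-c)(\Phi(u)+\delta).$$
Since $u\in O$ and $\delta>0$ were arbitrary, $\inf_O\Phi=0$. ∎

**Proof of (a).** Let $\tau$ be the essential infimum of all the stopping times (5.1). It is the infimum of a countable subfamily $(\rho_i)$, so it is a stopping time. By its definition, every $u\in X$ almost surely has $\Delta_u(t)=0$ for all $t<\tau$.

Apply Proposition 5.3 to every $\rho_i$ and every $\eta=1/l$, $l\in\mathbb N$. We obtain a dense $G_\delta$ set $X_0\subset X$ whose elements also have $\Delta_u=0$ on $(\tau,T]$. They are weak solutions by Lemma 5.2, and they satisfy $\Delta_u(\tau)\ge0$ if $\tau\le T$.

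At any $t$ with $\Delta_u(t)=0$, including $t=0$, we have
$$\limsup_{s\to t}\|u(s)\|^2\le e_u(t)=\|u(t)\|^2.$$
Weak continuity then gives strong continuity at $t$. ∎

**Proof of (b).** We need a weak solution for which $\Delta_u$ is nondecreasing. This property survives concatenation, so it suffices to work on $[0,T]$. Consider pairs $(s,u)$, where $s\le T$ is a stopping time and $u$ is such a solution on $[0,s]$. Order the pairs by extension, modulo null sets. The pair $(0,u_0)$ is one of them.

Since $\mathbb Es$ increases strictly along the order, every chain has a cofinal sequence, with $s_n\uparrow s$. By (3.3), the resulting solution is almost surely bounded in $H$ on $[0,s)$. Where $u(s)$ is not yet defined, (1.2) shows that $u$ has a weak limit at $s$, and we take this limit as $u(s)$. Lower semicontinuity of the norm keeps $\Delta_u$ nondecreasing. Zorn's lemma therefore gives a maximal pair $(s,u)$.

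Apply (a) on the basis shifted by $s$, with datum $u(s)$. The deficit of the new solution is zero at time $0$, and it is positive at no more than one time. Call that time $\rho$, with $\rho=\infty$ if there is none. Then $\rho>0$, and concatenation extends $(s,u)$ to $[0,(s+\rho)\wedge T]$ with nondecreasing deficit. By maximality, $s=T$ almost surely. ∎

## 6. Proof of Theorem 2

Since $X_0$ is dense in $X$, it suffices to show that $u\in X$.

By the energy inequality and (3.3), the viscous terms $-\nu\mathfrak a(u^\nu,\cdot)$ tend to zero in $L^2(\Omega\times(0,T);V^*)$. Also $\mathcal E(u^\nu,M^\nu)\le\int\operatorname{tr}M^\nu\le e_{u^\nu}$. Mazur's lemma gives convex combinations $(u_n,M_n)$, with viscous terms $\ell_n$, such that
$$u_n\to u\text{ in }L^2(\Omega\times(0,T);H),\qquad\ell_n\to0\text{ in }L^2(\Omega\times(0,T);V^*),$$
and $\mathcal E(u_n,M_n)\le e_{u_n}$ almost everywhere.

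Fix $\varepsilon>0$. Choose a countably-valued $\mathcal F_0$-measurable $M_*\in C_c^\infty(D;\mathrm{Sym})$ with $\|M_*-u_0\otimes u_0\|_1\le\varepsilon$. Put $F_*=-P\operatorname{div}M_*$ and $B=g_kW^k$. For $t<0$ set
$$u_n=u_0+tF_*,\qquad M_n=M_*,\qquad\ell_n=0,\qquad B=0,\qquad e_{u_n}=\|u_0\|^2 .$$

The process
$$v=B+(u_n-B)^h+\tfrac h2F_*$$
is adapted, lies in $C_tH$, and starts from $u_0$. Its drift is a difference quotient of $u_n-B$, so it lies in $L^\infty_tH$. It satisfies (3.1) with flux $M_n^h$ and extra term $\ell_n^h$. For fixed $h$, $\sup_t\|\ell^h_n\|_{V^*}\to0$ in probability as $n\to\infty$. So Lemma 3.1 turns $v$ into a trajectory, with corrections that vanish as $n\to\infty$.

Let $n\to\infty$ and then $h\to0$. In probability, $v-u_n^h\to0$ in $C_tH$ and $v\to u$ in $L^2_tH$. In particular, $e_v$ and $(e_{u_n})^h$ both converge uniformly to $e_u$. Jensen's inequality gives
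$$\mathcal E(u_n^h,M_n^h)\le(e_{u_n})^h+C\varepsilon+o(1).$$
Letting $\varepsilon\to0$ diagonally, we obtain trajectories $v_j$ with excess $o(1)$ that converge to $u$ in $L^2_tH$ in probability.

Choose $\varepsilon_j\to0$ such that the excess of $v_j$ exceeds $\varepsilon_j$ with probability tending to zero. Restart $v_j$, with parameter $\varepsilon_j$, at the time
$$T\wedge\inf\Big\{t:\int_0^t\max(-\gamma_j-\varepsilon_j,0)>0\Big\}.$$
This gives an approximating sequence that agrees with $v_j$ with probability tending to one. By (3.3) it converges to $u$ in $L^1(\Omega;L^2_tH)$. Lemma 5.1 now shows that a version of $u$ lies in $X$. ∎
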